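# Optimal approximate masking into an odd number of qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Guo, Cao, Du and Yang identified universal multipartite maskers with encoders of one-erasure codes and deduced that a qubit cannot be masked into three qubits. The same obstruction forbids masking $n-2$ qubits into $n$ qubits for every odd $n$. We determine the size of this obstruction. For odd $n$, the quadratic leakages of the $n$ output qubits always sum to at least $1$, and every distribution of this unit of leakage occurs. The least worst-case trace-distance error $\varepsilon_n$ satisfies $3n-4\le\varepsilon_n^{-2}\le 3n$, and the least diamond-norm error $\eta_n$ satisfies $8n-8\le\eta_n^{-2}\le 8n$. When $3$ divides $n$, we obtain $\varepsilon_n=1/\sqrt{3n}$ and $\eta_n=1/\sqrt{8n}$ exactly. The least infidelity of recovery from one erasure is $(1+o(1))/(4n)$. All encoders are explicit. As an application, for every fixed error in $(0,1/5)$ and all large $n$, the largest dimension that can be masked into $n$ qubits is exactly $2^{n-2}$, whatever the parity of $n$.

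## 1. Introduction

Keeping a quantum state secret from each of its holders is a basic task of quantum cryptography, and several no-go theorems restrict it. Braunstein and Pati [1] proved the no-hiding theorem. Modi et al. [2] proved that two parties cannot mask an arbitrary state. Li and Wang [3] showed that three parties of dimension $d\ne2,6$ can mask $\mathbb C^d$. Han et al. [4] proved that an isometry is a universal masker exactly when its range corrects one erasure, and concluded that $\mathbb C^2$ cannot be masked into three qubits. Shi et al. [5] studied masking against several parties. Rather et al. [6] constructed an absolutely maximally entangled state of four six-level systems, which settles the case $d=6$ left open in [4].

The quantum Singleton bound allows $n$ parties of dimension $d$ to mask dimension at most $d^{n-2}$. This is attained except for an odd number of qubits. In that case Rains [7] proved the bound $2^{n-2}(1-\frac1{n-1})$. Smolin et al. [8] constructed codes of dimension $2^{n-2}-\frac12\binom{n-1}{(n-1)/2}$, and Rigby et al. [9] found larger ones of lengths $9$ and $11$. Omland [10] gives a recent account, including sharper upper bounds at small lengths.

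Approximate masking was introduced by Li and Modi [11]. Li, Shu and Zhu [12] showed that random isometries are approximate multipartite maskers, but their estimates give vanishing error only when the redundancy grows without bound. Bergamaschi et al. [13] approached the Singleton bound in rate with approximate codes over large alphabets. Ouyang and Lai [14] and Guo et al. [15] used weight enumerators to rule out certain approximate codes and states. To our knowledge, no family with vanishing worst-case error was known at dimension $2^{n-2}$ for odd $n$.

In this paper we construct such families and show that they are optimal, including the leading constants. The lower bound is a quantitative form of Rains's argument [7], which rests on his shadow inequality [16]. The matching construction is the main new ingredient. It uses a check that is a sum of anticommuting strings, arranged in the manner of Jordan and Wigner [17]. For $n=3$, the trace-distance value $1/3$ is already attained by the four-qubit state of Higuchi and Sudbery [18], and the corresponding minimum of the average two-qubit purity is known [19].

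Section 2 defines the errors and poses three questions. Section 3 answers them.

## 2. Definition and questions

Write $\sigma^1,\sigma^2,\sigma^3$ for the Pauli matrices $X,Y,Z$, and $\sigma^a_j$ for $\sigma^a$ on qubit $j$. The norms $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert–Schmidt norms. Put $F(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1$. For an isometry $S:\mathbb C^K\to(\mathbb C^2)^{\otimes n}$, let

$$\mathcal N_j(\rho)=\mathrm{tr}_{\hat j}(S\rho S^\dagger),\qquad \mathcal M_j(\rho)=\mathrm{tr}_{j}(S\rho S^\dagger),$$

where $\hat j$ denotes all qubits other than $j$. Thus $\mathcal N_j$ describes what party $j$ sees, and $\mathcal M_j$ describes what survives its erasure. For a qubit state $\omega$, put $\mathcal R_\omega(\rho)=\mathrm{tr}(\rho)\,\omega$.

**Definition 2.1.** The *masking error*, *diamond error* and *recovery error* of $S$ are

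$$\varepsilon(S)=\max_j\max_{\psi,\phi}\tfrac12\|\mathcal N_j(\psi)-\mathcal N_j(\phi)\|_1,$$

$$\eta(S)=\max_j\min_\omega\tfrac12\|\mathcal N_j-\mathcal R_\omega\|_\diamond,$$

$$\gamma(S)=\max_j\min_{\mathcal D}\max_\Psi\Big(1-\langle\Psi|\big((\mathcal D\circ\mathcal M_j)\otimes\mathrm{id}\big)(\Psi)|\Psi\rangle\Big).$$

Here $\psi,\phi$ are pure inputs, $\mathcal D$ is a decoding channel, and $\Psi$ is a pure state of the input and a reference system. We write $\varepsilon_n,\eta_n,\gamma_n$ for the least values of these errors when $K=2^{n-2}$.

The quantity $2\varepsilon(S)$ is the maximum subsystem variation of [12].

**Definition 2.2.** Put $L_j^a=S^\dagger\sigma_j^aS$ and $t_j^a=\mathrm{tr}(L^a_j)/K$, and write $t_j=(t_j^1,t_j^2,t_j^3)$. The *quadratic leakage* of qubit $j$ is

$$\ell_j=\frac1K\sum_{a=1}^3\mathrm{tr}\big[(L_j^a-t_j^aI)^2\big].$$

The Bloch vector of $\mathcal N_j(\psi)$ has components $\langle\psi|L^a_j|\psi\rangle$. With $J(\Phi)=\sum_{k,l}\Phi(|k\rangle\langle l|)\otimes|k\rangle\langle l|$, we have

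$$2J(\mathcal N_j)=I+\sum_a\sigma^a\otimes(L_j^a)^T. \tag{2.1}$$

So $\ell_j$ is $2K$ times the squared Hilbert–Schmidt distance between the Choi state of $\mathcal N_j$ and the product of its marginals.

In this notation the results of Han et al. read as follows.

**Theorem 2.1** [4, Theorems 3.2 and 3.3]. *An isometry $S$ has $\varepsilon(S)=0$ if and only if $\gamma(S)=0$. Moreover, $\varepsilon_3>0$.*

By [7, Theorems 1 and 2], $\varepsilon_n>0$ exactly when $n$ is odd.

No such obstruction occurs in local dimension $d\ge3$. Suppose $V$ is a code on $n$ qudits whose states all have maximally mixed one-party marginals. Let $U_g$ be the $d^2$ Weyl operators on its first qudit, and let $\Phi_g$ be the generalized Bell states. Then $\bigoplus_gU_gV\otimes\Phi_g$ is such a code on $n+2$ qudits, as in [7, Lemma 5]. Starting from a Bell state and from the three-party codes of [3, 6], one reaches dimension $d^{n-2}$ at every length.

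This leaves the following questions for odd $n\ge3$.

**Question 2.1.** *How much must leak when $n-2$ qubits are encoded into $n$ qubits, and how can the leakage be shared?*

**Question 2.2.** *What are $\varepsilon_n$, $\eta_n$ and $\gamma_n$?*

**Question 2.3.** *What is the largest dimension that $n$ qubits can mask with a given small error?*

We use two published formulas. Watrous [20] proved that, for a difference $\Delta$ of two channels,

$$\tfrac12\|\Delta\|_\diamond=\min\{\|\mathrm{tr}_{\rm out}D\|:\ D\ge0,\ D\ge J(\Delta)\}. \tag{2.2}$$

The duality theorem of Bény and Oreshkov [21], applied to the complementary channels $\mathcal M_j$ and $\mathcal N_j$, gives

$$\sqrt{1-\gamma(S)}=\min_j\max_\omega\min_\Psi F\big((\mathcal N_j\otimes\mathrm{id})(\Psi),\ \omega\otimes\Psi_R\big), \tag{2.3}$$

where $\Psi_R$ is the marginal of $\Psi$ on the reference.

## 3. Main results

We first compare the three errors with the quadratic leakage. The constants do not depend on $K$ or $n$.

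**Lemma 3.1.** *Let $S$ have errors $\varepsilon,\eta,\gamma$. Then, for every $j$,*

$$\ell_j\le3\varepsilon^2,\qquad \ell_j\le8\eta^2,\qquad \ell_j\le4\gamma(1+\gamma)\big(1+|t_j|+8\sqrt\gamma\big).$$

**Proof.** We drop the index $j$. The trace distance of two qubit states is half the distance of their Bloch vectors. Hence the spectrum of each $L^a$ lies in an interval of length $2\varepsilon$, and its variance is at most $\varepsilon^2$. This is the first inequality.

For any state $\omega=(I+w\cdot\sigma)/2$, put

$$J=J(\mathcal N-\mathcal R_\omega)=\tfrac12\sum_a\sigma^a\otimes(L^a-w_aI)^T.$$

Since the mean minimizes the mean square deviation,

$$\mathrm{tr}J^2=\tfrac12\sum_a\mathrm{tr}\big[(L^a-w_aI)^2\big]\ge\tfrac12K\ell. \tag{3.1}$$

For the second inequality, choose $\omega$ optimal for the diamond error. By (2.2) and $\mathrm{tr}_{\rm out}J=0$, we can write $J=D_+-D_-$ with $D_\pm\ge0$ and $\mathrm{tr}_{\rm out}D_\pm\le\eta I$. Averaging over conjugation by the four Pauli matrices on the output shows that

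$$D_\pm\le2I\otimes\mathrm{tr}_{\rm out}D_\pm\le2\eta I.$$

Thus $\mathrm{tr}D_\pm^2\le2\eta\,\mathrm{tr}D_\pm\le2\eta^2K$. As $\mathrm{tr}(D_+D_-)\ge0$, we get $\mathrm{tr}J^2\le4\eta^2K$. Now (3.1) gives $\ell\le8\eta^2$.

For the third inequality, choose $\omega$ optimal in (2.3). Taking product states $\Psi$ and using $\frac12\|\rho-\rho'\|_1\le\sqrt{1-F^2}$, we see that every output Bloch vector lies within $2\sqrt\gamma$ of $w$. Therefore $\|L^a-w_aI\|\le2\sqrt\gamma$ and $|t-w|\le2\sqrt\gamma$. It follows that the positive operators $\Xi=2J(\mathcal N)$ and $\Omega=2\omega\otimes I$ have norm at most

$$\mu=1+|t|+8\sqrt\gamma.$$

Both have trace $2K$. Taking $\Psi$ maximally entangled in (2.3), we obtain a unitary $U$ such that $Q=\sqrt\Xi-\sqrt\Omega\,U$ satisfies

$$\|Q\|_2^2\le2K\big(2-2\sqrt{1-\gamma}\big)\le2K\gamma(1+\gamma).$$

Since $2J=\Xi-\Omega=Q\sqrt\Xi+\sqrt\Omega\,UQ^\dagger$, inequality (3.1) yields

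$$2K\ell\le\|2J\|_2^2\le4\mu\|Q\|_2^2\le8K\mu\gamma(1+\gamma).\qquad\square$$

The next theorem keeps track of the terms that vanish for an exact code in the proof of [7, Theorem 2].

**Theorem 3.1.** *Let $n\ge3$ be odd. Every isometry $S:\mathbb C^K\to(\mathbb C^2)^{\otimes n}$ satisfies*

$$\sum_{j=1}^n\ell_j\ \ge\ (n-1)\frac K{2^{n-2}}-(n-2).$$

*In particular, $\sum_j\ell_j\ge1$ when $K=2^{n-2}$.*

**Proof.** Put $P=SS^\dagger$ and $\kappa=K/2^n$. Expand $P=\sum_E\alpha_EE$ in Pauli strings, and let $W_w$ be the sum of $\alpha_E^2$ over strings of weight $w$. Then $W_0=\kappa^2$, and $P^2=P$ gives $\sum_wW_w=\kappa$. Since $t_j^a=\alpha_{\sigma_j^a}/\kappa$,

$$\sum_j|t_j|^2=\frac{W_1}{\kappa^2}\le\frac1\kappa-1. \tag{3.2}$$

This inequality holds for either parity of $n$.

The sum $\sum_a\sigma_j^aE\sigma_j^a$ equals $3E$ if $E$ is trivial on qubit $j$, and equals $-E$ otherwise. Using $\mathrm{tr}[(L^a_j)^2]=\mathrm{tr}(P\sigma^a_jP\sigma^a_j)$ and summing over $j$ and $a$, we find

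$$\sum_j\ell_j=\frac4\kappa\sum_w(n-w)W_w-n-\frac{W_1}{\kappa^2}. \tag{3.3}$$

The operator $\tilde P=Y^{\otimes n}P^TY^{\otimes n}$ is positive. It arises from $P$ by changing the sign of every string of odd weight. Hence

$$\sum_w(-1)^wW_w=2^{-n}\mathrm{tr}(P\tilde P)\ge0,$$

which is the shadow inequality [16]. Consequently the terms $W_w$ with even $w\ge2$ sum to at least $\kappa/2-\kappa^2$. For these $w$ we have $n-w\ge1$, because $n$ is odd. Substituting in (3.3) gives

$$\sum_j\ell_j\ge4(n-1)\kappa-(n-2)+\frac{W_1}{\kappa^2}\big(4(n-1)\kappa-1\big).$$

If $4(n-1)\kappa\ge1$, the last term is nonnegative. Otherwise the asserted lower bound is negative, and there is nothing to prove. $\square$

We now turn to the construction. It uses the following two families of three-qubit Pauli strings:

$$\tau_1=XYZ,\qquad\tau_2=YZX,\qquad\tau_3=ZXY,$$

$$\tau'_1=XZY,\qquad\tau'_2=YXZ,\qquad\tau'_3=ZYX.$$

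Two strings of the same family differ in all three positions, so they anticommute. Two strings of different families agree in exactly one position, so they commute.

**Lemma 3.2.** *Fix one of the three qubits. Let $\tau_{k(a)}$ and $\tau'_{l(a)}$ be the strings having the letter $\sigma^a$ at that qubit. Then $k$ and $l$ are permutations of $\{1,2,3\}$, and on that qubit*

$$\sigma^a=\tau_{k(a)}\,\tau'_{l(a)}\,\xi_a,$$

*where $\xi_1,\xi_2,\xi_3$ are pairwise anticommuting Hermitian unitaries that commute with all six strings.*

**Proof.** In each family, each letter occurs once at each position, so $k$ and $l$ are permutations. The operator $\sigma^a$ commutes with $\tau_{k(a)}$ and $\tau'_{l(a)}$, and anticommutes with the other four strings. The product $\tau_{k(a)}\tau'_{l(a)}$ has the same commutation relations with the six strings. Therefore $\xi_a=\sigma^a\tau_{k(a)}\tau'_{l(a)}$ is a Hermitian unitary commuting with all of them.

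For $a\neq b$, the products $\tau_{k(a)}\tau'_{l(a)}$ and $\tau_{k(b)}\tau'_{l(b)}$ commute, because each family contributes one sign. Since $\sigma^a$ and $\sigma^b$ anticommute, so do $\xi_a$ and $\xi_b$. $\square$

**Theorem 3.2.** *Let $n\ge3$ be odd. Partition the qubits into $m$ blocks, each of size one or three. Choose real unit vectors $c\in\mathbb R^m$ and $x,y\in\mathbb R^3$. There is an isometry $S:\mathbb C^{2^{n-2}}\to(\mathbb C^2)^{\otimes n}$ with the following properties.*

1. *If qubit $j$ forms block $s$ by itself, then $L_j^1=c_s\Gamma_j^1$ and $L^2_j=L_j^3=0$, where $\Gamma_j^1$ is a Hermitian unitary.*
2. *If qubit $j$ lies in a block $s$ of size three, then*
$$L_j^a=c_s\,x_{k(a)}\,y_{l(a)}\,\Gamma_j^a,$$
*where $k,l$ are the permutations of Lemma 3.2 for that qubit, and $\Gamma_j^1,\Gamma_j^2,\Gamma_j^3$ are pairwise anticommuting Hermitian unitaries.*

**Proof.** *The checks.* All blocks have odd size, so $m$ is odd. Choose a unit vector $z\perp x$. Define three Hermitian unitaries on block $s$ by

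$$(G_s,H_s,B_s)=\begin{cases}(X,\ Z,\ I)&\text{for size one},\\[3pt] \big(\sum_kx_k\tau_k,\ \sum_kz_k\tau_k,\ \sum_ly_l\tau'_l\big)&\text{for size three}.\end{cases}$$

In both cases $G_s$ and $H_s$ anticommute, and $B_s$ commutes with both. Put

$$q_s=B_s\prod_{u\ne s}H_u,\qquad M_s=\prod_{u\le2\lfloor s/2\rfloor}G_u .$$

The $q_s$ commute with one another, and $G_u$ anticommutes with $q_s$ exactly when $u\ne s$. As $M_s$ has an even number of factors, it anticommutes with $q_u$ exactly when $u\le2\lfloor s/2\rfloor$. Thus

$$p_s=\begin{cases}q_sM_s&\text{for odd }s,\\ \mathrm i\,q_sM_s&\text{for even }s\end{cases}$$

is a Hermitian unitary. For $u<s$, the operator $M_s$ anticommutes with $q_u$, while $M_u$ commutes with $q_s$. Hence $p_1,\dots,p_m$ anticommute pairwise.

Up to a phase, $p_s$ is a tensor product over the blocks. We will use its factors:

$$p_s\text{ acts on block }s\text{ as }B_s\text{ or }B_sG_s,\quad\text{and on block }u\ne s\text{ as }H_u\text{ or }H_uG_u. \tag{3.4}$$

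Now define

$$G=\prod_sG_s,\qquad A=\sum_sc_sp_s,\qquad P=\tfrac14(I+G)(I+A).$$

We have $G^2=A^2=I$. Since $m-1$ is even, $G$ commutes with every $p_s$. So $P$ is an orthogonal projection.

The operator $G$ is traceless. If $m\ge3$, then $p_s$ and $Gp_s$ are traceless, because they anticommute with $G_u$ for any $u\ne s$. If $m=1$, they are combinations of nonidentity Pauli strings and are again traceless. Thus $P$ has rank $2^{n-2}$. Let $S$ be an isometry onto its range.

*Two compression rules.* We have $GP=AP=P$. Therefore:

(a) If $E$ anticommutes with $G$ or with $A$, then $PEP=0$.

(b) Let $E$ be a Hermitian unitary that commutes with $G$ and $p_s$, and anticommutes with every $p_u$ for $u\ne s$. Then $Ep_s$ is a Hermitian unitary commuting with $G$ and all the $p_u$, and

$$PEP=\tfrac12P(AE+EA)P=c_s\,Ep_sP .$$

*Blocks of size one.* The errors $Y_j$ and $Z_j$ anticommute with $G$, so rule (a) applies to them. By (3.4), rule (b) applies to $X_j=G_s$. This proves the first property.

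*Blocks of size three.* Write $\sigma_j^a=\tau_k\tau'_l\xi_a$ as in Lemma 3.2, with $k=k(a)$ and $l=l(a)$. Decompose

$$\tau_k=x_kG_s+\tau^\perp,\qquad\tau'_l=y_lB_s+\tau'^{\perp}.$$

Then $\tau^\perp$ anticommutes with $G_s$, and $\tau'^\perp$ anticommutes with $B_s$. We obtain

$$\sigma^a_j=\tau^\perp\tau'_l\xi_a+x_k\,G_s\tau'^\perp\xi_a+x_ky_l\,G_sB_s\xi_a .$$

The first term anticommutes with $G$.

By (3.4), the second term anticommutes with every $p_u$. The sign comes from $G_s$ when $u\ne s$, and from $\tau'^\perp$ when $u=s$. So this term anticommutes with $A$.

Both terms therefore vanish under compression by $P$. Rule (b) applies to $E=G_sB_s\xi_a$ and gives

$$L_j^a=c_sx_ky_l\,\Gamma_j^a,\qquad\Gamma^a_j=S^\dagger\,\xi_aG_sB_sp_s\,S .$$

The Hermitian unitary $G_sB_sp_s$ does not depend on $a$ and commutes with every $\xi_a$. Each $\xi_aG_sB_sp_s$ commutes with $P$. So the $\Gamma_j^a$ inherit the anticommutation of the $\xi_a$. $\square$

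For example, three blocks of size one give the two checks

$$XXX,\qquad c_1\,IZZ-c_2\,YXZ-c_3\,YYI .$$

The following corollary answers Question 2.1 for every odd length.

**Corollary 3.1.** *Let $n\ge3$ be odd and $K=2^{n-2}$. The minimum of $\sum_j\ell_j$ is $1$. Every nonnegative vector $(\ell_1,\dots,\ell_n)$ with sum $1$ is attained.*

**Proof.** Use $n$ blocks of size one in Theorem 3.2. Then $\ell_j\le c_j^2$ and $\sum_jc_j^2=1$. Theorem 3.1 forces $\ell_j=c_j^2$ for all $j$. $\square$

We can now answer Question 2.2.

**Theorem 3.3** (Optimal errors). *Let $n\ge3$ be odd, and write $n=3b+r$ with $r\in\{0,1,2\}$. Then*

$$\frac1{\sqrt{3n}}\le\varepsilon_n\le\frac1{\sqrt{3n-2r}},\qquad\frac1{\sqrt{8n}}\le\eta_n\le\frac1{\sqrt{8n-4r}},$$

$$\frac1{4n+28\sqrt n}\le\gamma_n\le\frac1{4n-2}.$$

*In particular, $\varepsilon_n=1/\sqrt{3n}$ and $\eta_n=1/\sqrt{8n}$ whenever $n\equiv3\pmod 6$.*

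**Proof.** *Lower bounds.* Theorem 3.1 and Lemma 3.1 give $1\le3n\varepsilon_n^2$ and $1\le8n\eta_n^2$.

By (3.2) with $\kappa=1/4$, we have $\sum_j|t_j|\le\sqrt{3n}$. So the recovery error $\gamma$ of any encoder satisfies

$$1\le4\gamma(1+\gamma)\big(n+\sqrt{3n}+8n\sqrt\gamma\big).$$

If $\gamma>1/(4n)$, the claimed bound already holds. Otherwise the right side is at most

$$4n\gamma\Big(1+\frac1{4n}\Big)\Big(1+\frac{4+\sqrt3}{\sqrt n}\Big)\le4n\gamma\Big(1+\frac7{\sqrt n}\Big),$$

which again gives the bound.

*Masking error.* Use $b$ blocks of size three and $r$ blocks of size one, with $x=y=(1,1,1)/\sqrt3$. Put $c_s=3\lambda$ on the former and $c_s=\lambda$ on the latter. Normalization requires

$$\lambda^{-2}=9b+r=3n-2r.$$

For a qubit in a block of size three, $L_j^a=\lambda\Gamma_j^a$. Anticommutation gives $(\sum_av_aL_j^a)^2=\lambda^2I$ for every real unit vector $v$. For the other qubits, $\|\sum_av_aL_j^a\|\le\lambda$. Thus all output Bloch vectors have length at most $\lambda$, and $\varepsilon(S)\le\lambda$.

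*Diamond error.* Keep the blocks, but take $x=(1,1,0)/\sqrt2$ and $y=(1,1,1)/\sqrt3$. Put $c_s=\sqrt6\,\lambda$ on blocks of size three and $c_s=\lambda$ on the others. Now

$$\lambda^{-2}=6b+r=2n-r.$$

Let $J=J(\mathcal N_j-\mathcal R_{I/2})$ and $U_a=\sigma^a\otimes(\Gamma_j^a)^T$.

In a block of size three, $J=\frac\lambda2(U_a+U_{a'})$ for two distinct indices $a,a'$. The Hermitian unitaries $U_a$ and $U_{a'}$ commute, so $|J|=\frac\lambda2(I+U_aU_{a'})$. In a block of size one, $J=\frac\lambda2U_1$ and $|J|=\frac\lambda2I$.

In both cases $D=(|J|+J)/2$ is feasible in (2.2) and has $\mathrm{tr}_{\rm out}D=\frac\lambda2I$. Hence $\eta(S)\le\lambda/2$.

*Recovery error.* Use $n$ blocks of size one, with every $c_s$ equal to $\lambda=1/\sqrt n$. The channel $\mathcal N_j$ then measures $\Gamma_j^1$ and prepares $(I\pm\lambda X)/2$ according to the outcome. For any $\Psi$,

$$(\mathcal N_j\otimes\mathrm{id})(\Psi)=\sum_\pm\frac{I\pm\lambda X}2\otimes\rho_\pm,\qquad\rho_\pm\ge0,\quad\rho_++\rho_-=\Psi_R .$$

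By joint concavity of $F$, the fidelity of this state with $(I/2)\otimes\Psi_R$ is at least $\frac12(\sqrt{1+\lambda}+\sqrt{1-\lambda})$. Formula (2.3) gives

$$\gamma(S)\le\frac{1-\sqrt{1-1/n}}2\le\frac1{4n-2}.\qquad\square$$

Finally, let $K_\delta(n)$ be the largest $K$ for which some isometry into $n$ qubits has $\varepsilon(S)\le\delta$. The next theorem answers Question 2.3 in a range of errors.

**Theorem 3.4.** *Let $n\ge3$ and $\delta\ge0$.*

1. *If $n$ is odd, then*
$$K_\delta(n)\le2^{n-2}\,\frac{n-2+3n\delta^2}{n-1}.$$
2. *If $\delta\le\frac15\big(1-\sqrt{3/n}\big)$, then $K_\delta(n)\le2^{n-2}$. Equality holds if, in addition, $n$ is even or $\delta\ge1/\sqrt{3n-4}$.*

*In particular, for each fixed $\delta\in(0,1/5)$ we have $K_\delta(n)=2^{n-2}$ for all sufficiently large $n$.*

**Proof.** The first part combines Theorem 3.1 with $\ell_j\le3\delta^2$.

For the second part, suppose that $K>2^{n-2}$ and $\varepsilon(S)\le\delta$. By (3.2), some qubit $j$ has $|t_j|<\sqrt{3/n}$.

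The operator $J(\mathcal N_j)$ acts on a space of dimension $2K$ and has a purification on the other $n-1$ qubits. Its rank is therefore at most $2^{n-1}<2K$. By (2.1), $\sum_a\sigma^a\otimes(L_j^a)^T$ has the eigenvalue $-1$.

Let $\nu_a$ be the midpoint of the spectrum of $L_j^a$. Then $\|L_j^a-\nu_aI\|\le\delta$ and $|\nu-t_j|\le\sqrt3\,\delta$. It follows that

$$1\le|\nu|+3\delta\le|t_j|+(3+\sqrt3)\delta<\sqrt{3/n}+5\delta\le1,$$

a contradiction.

For even $n$, equality is attained by the code with checks $X^{\otimes n}$ and $Z^{\otimes n}$. For odd $n$, it follows from Theorem 3.3. $\square$

## 4. Summary and Conclusions

We have replaced the impossibility of masking a qubit into three qubits [4], and its extension to all odd lengths [7], by sharp quantitative statements. At the Singleton dimension the unavoidable quadratic leakage is exactly one unit, independently of the length. It can be placed on one qubit or shared among all of them in any proportions.

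Sharing it gives masking error asymptotic to $1/\sqrt{3n}$, diamond error asymptotic to $1/\sqrt{8n}$, and recovery error asymptotic to $1/(4n)$. The first two values are exact when $3$ divides $n$. For three qubits they are $\varepsilon_3=1/3$ and $\eta_3=1/\sqrt{24}$.

An odd number $n$ of qubits can mask only $n-3$ whole qubits exactly. Our encoders mask one more, with an error that tends to zero. Theorem 3.4 shows that, for large $n$, no larger dimension is possible at any fixed error below $1/5$. The bound in its first part reduces to Rains's bound at $\delta=0$, and it is attained at $\delta=1/\sqrt{3n}$ for all $n\equiv3\pmod6$.

Our results do not improve the known bounds on the exact capacity $K_0(n)$, which is still open for odd $n\ge7$. When $3$ does not divide $n$, they determine $\varepsilon_n^{-2}$ only to within $4$ and $\eta_n^{-2}$ only to within $8$. We end with the resulting question:

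*Is $\varepsilon_n=1/\sqrt{3n}$ for some odd $n$ not divisible by $3$?*

## References

[1] S. L. Braunstein and A. K. Pati, Phys. Rev. Lett. **98**, 080502 (2007).

[2] K. Modi, A. K. Pati, A. Sen(De) and U. Sen, Phys. Rev. Lett. **120**, 230501 (2018).

[3] M.-S. Li and Y.-L. Wang, Phys. Rev. A **98**, 062306 (2018).

[4] K. Han, Z. Guo, H. Cao, Y. Du and C. Yang, *Quantum multipartite maskers vs quantum error-correcting codes*, arXiv:2005.11169.

[5] F. Shi, M.-S. Li, L. Chen and X. Zhang, *k-Uniform states and quantum information masking*, arXiv:2009.12497.

[6] S. A. Rather, A. Burchardt, W. Bruzda, G. Rajchel-Mieldzioć, A. Lakshminarayan and K. Życzkowski, Phys. Rev. Lett. **128**, 080507 (2022).

[7] E. M. Rains, *Quantum codes of minimum distance two*, IEEE Trans. Inf. Theory **45**, 266 (1999); arXiv:quant-ph/9704043.

[8] J. A. Smolin, G. Smith and S. Wehner, *A simple family of nonadditive quantum codes*, arXiv:quant-ph/0701065.

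[9] A. Rigby, JC Olivier and P. Jarvis, *Heuristic construction of codeword stabilized codes*, arXiv:1907.04537.

[10] T. Omland, *Quantum codes from noncommuting product checks*, arXiv:2612.50904.

[11] M.-S. Li and K. Modi, Phys. Rev. A **102**, 022418 (2020).

[12] X. Li, X. Shu and H. Zhu, *Random approximate quantum information masking*, arXiv:2507.19454.

[13] T. Bergamaschi, L. Golowich and S. Gunn, *Approaching the quantum Singleton bound with approximate error correction*, arXiv:2212.09935.

[14] Y. Ouyang and C.-Y. Lai, *Linear programming bounds for quantum channels acting on quantum error-correcting codes*, arXiv:2108.04434.

[15] K. Guo, F. Shi, Y. Zhou and Q. Zhao, *Approximate k-uniform states: definition, construction and applications*, arXiv:2507.19018.

[16] E. M. Rains, *Quantum shadow enumerators*, IEEE Trans. Inf. Theory **45**, 2361 (1999).

[17] P. Jordan and E. Wigner, Z. Phys. **47**, 631 (1928).

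[18] A. Higuchi and A. Sudbery, *How entangled can two couples get?*, arXiv:quant-ph/0005013.

[19] G. Gour and N. R. Wallach, *All maximally entangled four qubits states*, arXiv:1006.0036.

[20] J. Watrous, *Semidefinite programs for completely bounded norms*, Theory Comput. **5**, 217 (2009).

[21] C. Bény and O. Oreshkov, Phys. Rev. Lett. **104**, 120501 (2010).
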